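\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Short proofs for immersions in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Hancock showed that every tournament on $Ck$ vertices contains a strong $1$-immersion of a transitive tournament on $k$ vertices, where $C$ is an absolute constant. We give a short, self-contained proof, which lowers $C$ from more than $10^{14}$ to $45$. The one lemma that we need also yields a short proof of their theorem that a tournament with minimum out-degree at least $Ck$ contains a strong $2$-immersion of a complete digraph on $k$ vertices. There the constant drops from $59$ to $6$.
\end{abstract}

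\maketitle

\section{Introduction}

An \emph{immersion} of a digraph $H$ in a digraph $D$ represents the vertices of $H$ by distinct \emph{branch vertices} of $D$, and the edges of $H$ by pairwise edge-disjoint directed paths between the corresponding branch vertices. It is a \emph{$t$-immersion} if each path has at most $t+1$ edges, and it is \emph{strong} if no path has a branch vertex in its interior. Subdivisions are the strong immersions whose paths are also internally vertex-disjoint.

For undirected graphs, DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DeVos} proved that a minimum degree linear in $k$ forces an immersion of $K_k$. In digraphs, large minimum out-degree forces an immersion of a large transitive tournament, by a theorem of Lochet~\cite{Lochet}, and more is known when the host is a tournament. Gir\~ao, Popielarz and Snyder~\cite{GPS} found a subdivision of the complete digraph on $k$ vertices in every tournament whose minimum out-degree is at least a constant times $k^2$. Dragani\'c, Munh\'a Correia, Sudakov and Yuster~\cite{DMSY} found the $1$-subdivision of a transitive tournament on $k$ vertices in every tournament on $(2+o(1))k^2$ vertices.

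The main theorem of Gir\~ao and Hancock~\cite{GH} says that linearly many vertices suffice for a strong $1$-immersion. Their proof gives the constant $50e\cdot 4^{20}$. Our purpose is to give a simpler proof, which also gives a much smaller constant.

\begin{theorem}\label{thm:transitive}
For every positive integer $k$, every tournament on $45k$ vertices contains a strong $1$-immersion of a transitive tournament on $k$ vertices.
\end{theorem}

As observed in~\cite{GH}, a regular tournament on $2k-3$ vertices contains no such immersion, so only the constant can be improved.

We keep the general plan of~\cite{GH}: order the vertices by out-degree, sample the branch vertices at random, discard some of them, and route the paths greedily. These steps also appear in~\cite{DMSY}, where the pairs with the fewest available paths are routed first, as they will be here. The simplification is in how the sample is tested. In~\cite{GH}, each vertex carries two auxiliary orderings and must satisfy four families of conditions, ranging over all positions in those orderings. The conditions are then converted into the hypotheses of a dyadic Hall-type lemma for an auxiliary bipartite graph and hypergraph. We instead impose a single condition on each \emph{pair}: one explicit set, containing every vertex that could obstruct the pair, must have few sampled elements. This condition is directly what the greedy algorithm needs, and Markov's inequality bounds the probability that it fails.

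The same lemma that we use for Theorem~\ref{thm:transitive} also gives the second theorem of~\cite{GH}, which is proved there with $59$ in place of $6$.

\begin{theorem}\label{thm:complete}
For every positive integer $k$, every tournament $T$ with $\delta^+(T)\geq 6k$ contains a strong $2$-immersion of a complete digraph on $k$ vertices.
\end{theorem}

The proof in~\cite{GH} locates the branch vertices through an iterated decomposition of $T$. We show that the $k$ vertices of smallest out-degree will always do.

\subsection{Notation and organisation}

We write $u\to v$ if $uv$ is an edge directed from $u$ to $v$. The out-neighbourhood, in-neighbourhood and out-degree of $v$ are $N^+(v)$, $N^-(v)$ and $d^+(v)$, and $\delta^+(T)$ is the minimum out-degree of $T$. For distinct vertices $u,v$, let
\[
P(u,v):=\{w: u\to w\to v\}.
\]

Sections~\ref{sec:transitive} and~\ref{sec:complete} contain the proofs of Theorems~\ref{thm:transitive} and~\ref{thm:complete}, and Section~\ref{sec:remarks} records what remains open. No result from the literature is used in the proofs.

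\section{Proof of Theorem~\ref{thm:transitive}}\label{sec:transitive}

Here is the idea. With the vertices ordered by out-degree, only the pairs whose edge points backwards need a path of length $2$. Suppose that such a pair has $m$ possible middle vertices. If pairs with fewer options are served first, then at most $5m$ vertices can interfere with it, either by being one of its middle vertices or by competing for one of its edges. A sparse random set contains $m/2$ of these with probability exponentially small in $m$, and these probabilities are summable.

The bound $5m$ comes from the following lemma. It is a counting form of Landau's argument~\cite{Landau} that a vertex of maximum out-degree reaches every other vertex in at most two steps. Essentially the same count is made in~\cite{GH}, and there are close relatives in~\cite{DMSY} and in the work of Zhou, Bang-Jensen and Yan~\cite{ZBY} on nearly in-dominating vertices.

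\begin{lemma}\label{lem:count}
Let $v$ be a vertex of a tournament and let $m\geq 0$ be an integer.
\begin{enumerate}
\item[(i)] At most $2m$ vertices $x\in N^+(v)$ have $d^+(x)\geq d^+(v)$ and $|P(x,v)|\leq m$.
\item[(ii)] At most $2m$ vertices $x\in N^-(v)$ have $d^+(x)\leq d^+(v)$ and $|P(v,x)|\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices counted in (i), and assume it is non-empty. By averaging, some $x\in X$ has at least $(|X|-1)/2$ in-neighbours in $X$. These in-neighbours and $x$ itself lie in $N^+(v)\setminus N^+(x)$. Using first $v\to x$ and then $d^+(x)\geq d^+(v)$, we get
\[
m\geq |P(x,v)|=|N^+(x)\setminus N^+(v)|\geq |N^+(v)\setminus N^+(x)|\geq (|X|+1)/2 .
\]
This proves (i), and (ii) follows by reversing all edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let $T$ be a tournament on $n=45k$ vertices, and fix an ordering $\prec$ of its vertices by non-increasing out-degree. Call a pair $(u,v)$ a \emph{gap} if $u\prec v$ and $v\to u$, and call $|P(u,v)|$ its \emph{weight}. By Lemma~\ref{lem:count}, for every integer $m\geq 0$,
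\begin{equation}\label{eq:few}
\begin{gathered}
\text{at most $2m$ gaps of weight at most $m$ start at any given vertex,}\\
\text{and at most $2m$ of them end at any given vertex.}
\end{gathered}
\end{equation}

For a gap $(u,v)$ of weight $m$, let $W(u,v)$ be the set of vertices $x\notin\{u,v\}$ such that $x\in P(u,v)$, or at least one of $(u,x)$ and $(x,v)$ is a gap of weight at most $m$. By~\eqref{eq:few}, we have $|W(u,v)|\leq 5m$. Say that this gap is \emph{bad} for a set $S\subseteq V(T)$ if
\[
u,v\in S\qquad\text{and}\qquad |S\cap W(u,v)|\geq m/2 .
\]

\begin{claim}\label{cl:greedy}
If no gap is bad for $S$, then $S$ is the set of branch vertices of a strong $1$-immersion of a transitive tournament.
\end{claim}

\begin{claim}\label{cl:random}
Let $R$ contain each vertex of $T$ independently with probability $p=1/30$. The expected number of gaps that are bad for $R$ is at most $n/90$.
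\end{claim}

Given the claims, there is an outcome $R$ whose size exceeds its number of bad gaps by at least $n/30-n/90=k$. Delete one end of each bad gap, and let $S$ consist of $k$ of the remaining vertices. A gap that is bad for $S$ would also be bad for $R$, and so would have lost an end. Hence no gap is bad for $S$, and Claim~\ref{cl:greedy} gives the theorem.

\begin{proof}[Proof of Claim~\ref{cl:greedy}]
We need a path from $u$ to $v$ for all $u\prec v$ in $S$. If $u\to v$, take this edge. Now go through the gaps with both ends in $S$ in order of non-decreasing weight. We give each gap $(u,v)$ a path $uwv$ with $w\notin S$ that is edge-disjoint from the paths already chosen.

Suppose the current gap $(u,v)$ has weight $m$. A vertex $w\in P(u,v)$ is unavailable only if
\begin{itemize}
\item $w$ is itself a vertex $x$ of $S$; or
\item $uw$ lies on the path $uwx$ of an earlier gap $(u,x)$; or
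\item $wv$ lies on the path $xwv$ of an earlier gap $(x,v)$.
\end{itemize}
In each case charge $w$ to $x$. Earlier gaps have weight at most $m$, so $x\in S\cap W(u,v)$. If $x\in P(u,v)$, then neither $(u,x)$ nor $(x,v)$ is a gap, so $x$ is charged only for itself. Any other $x$ is charged at most once for $(u,x)$ and at most once for $(x,v)$. So at most $2|S\cap W(u,v)|<m$ of the $m$ vertices of $P(u,v)$ are unavailable, and we can choose $w$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:random}]
Let $(u,v)$ be a gap of weight $m$, and put $Z:=|R\cap W(u,v)|$. By Markov's inequality and the bound $(11/10)^5<5/3$,
\[
\mathbb{P}[Z\geq m/2]\leq \frac{\mathbb{E}[4^Z]}{2^m}\leq\frac{(1+3p)^{5m}}{2^m}\leq (5/6)^m .
\]
As $u,v\notin W(u,v)$, the gap is bad with probability at most $p^2(5/6)^m$. By~\eqref{eq:few}, the $i$-th lightest gap starting at a given vertex has weight at least $\lceil i/2\rceil$. The expected number of bad gaps is therefore at most
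\[
np^2\sum_{i\geq 1}(5/6)^{\lceil i/2\rceil}=10np^2=n/90. \qedhere
\]
\end{proof}

Both claims hold, so the theorem is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

We choose the branch vertices so that the degree condition in Lemma~\ref{lem:count}(i) holds automatically. A vertex of smallest out-degree is used in the same way in~\cite{ZBY}, for linkage problems.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $S$ consist of $k$ vertices of smallest out-degree in $T$. Use every edge inside $S$ as the path from its tail to its head. We join the remaining ordered pairs of distinct vertices of $S$ one at a time, by paths of length $2$ or $3$ with interior outside $S$. Call an edge \emph{free} if it lies on no path chosen so far. In particular, no edge inside $S$ is free.

Let $(u,v)$ be the current pair. Fewer than $k$ chosen paths start at $u$, and none passes through $u$, so fewer than $k$ edges leaving $u$ are not free. Likewise, fewer than $k$ edges entering $v$ are not free. Hence the set $A$ of vertices $x$ for which $ux$ is a free edge has more than $5k$ elements, and it is disjoint from $S$.

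If $xv$ is a free edge for some $x\in A$, take the path $uxv$. Otherwise fewer than $k$ vertices of $A$ are in-neighbours of $v$, so $|A\cap N^+(v)|>4k$. All vertices of $A$ have out-degree at least $d^+(v)$, by the choice of $S$. Lemma~\ref{lem:count}(i) therefore gives a vertex $x\in A$ with $|P(x,v)|>2k$.

More than $k$ vertices $y\in P(x,v)$ have $yv$ free, and all of these lie outside $S$. For such a $y$, the edge $xy$ is free unless it is the middle edge of a chosen path $sxys'$. There are at most $k$ chosen paths with second vertex $x$, since they begin with distinct edges from $S$ to $x$. So both $xy$ and $yv$ are free for some $y\notin S$, and we take the path $uxyv$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Let $f(k)$ be the least $n$ such that every tournament on $n$ vertices contains a $1$-immersion of a transitive tournament on $k$ vertices. For $k\geq 2$ we now have $2k-2\leq f(k)\leq 45k$. Gir\~ao and Hancock expect the lower bound to be asymptotically correct.

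\begin{conjecture}[\cite{GH}]
$f(k)=(2+o(1))k$.
\end{conjecture}

We chose the numbers in Section~\ref{sec:transitive} to keep the arithmetic easy, but tuning them will not settle this conjecture. Our test allows a gap of weight $m$ fewer than $m/2$ branch vertices among as many as $5m$ candidates, which is far from a density of one half. It would also be interesting to find the best constant in Theorem~\ref{thm:complete}, which lies between $1$ and $6$.

\end{document}
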